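\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{procedure}{Procedure}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\Hel}{\mathrm{Hel}}
\newcommand{\pval}{\mathrm{pval}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pd}{P^{\dagger}}

\title{Optimality of ML-assisted Randomization Tests\\ for Detecting Spillover Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomization tests for interference keep the outcomes of a set of focal units and redraw the treatments that, under the null, cannot affect them. These tests are valid in finite samples, but how much power the conditioning gives up has been unclear. We show that for weak spillovers it does not move the detection boundary. Take any class of alternatives with independent noise in which each unit's spillover is small relative to that noise. A focal-unit test with a predictive statistic is consistent over the class whenever some valid test is consistent after a small fraction of the outcomes is deleted. The comparison is a finite-sample inequality that does not involve the size or structure of the class. Under Gaussian noise, focal-unit tests therefore attain the minimax detection boundary of every such class, including its constant. The optimal test makes almost all units focal, and the customary half split can lose a factor of two. We also show that weakness is necessary, and find the sharp guarantee that remains without it.
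\end{abstract}

\section{Introduction}

In an A/B experiment on a social network or a marketplace, one user's treatment can change another user's outcome. An analyst who suspects such spillovers rarely knows their form. They may be nonlinear, differ in sign across users, or travel along links that were never recorded.

The standard tool for detecting them is the conditional randomization test. It selects focal units, fixes the treatments that may affect them under the null, and redraws the remaining treatments. \citet{guo} combine this test with machine learning (ML), using the out-of-sample error of a flexible outcome model as the statistic. They prove validity and report good power in simulations. Their power theory, however, covers only the global null of no effect.

This leaves a basic question open. A focal-unit test discards some outcomes and makes no use of the randomness in many of the treatments. Could a valid test of another kind detect spillovers that it misses? Answering one model at a time is of limited use, because the reason to use ML is that the alternative is complex.

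In this paper, we answer the question for all classes of weak spillovers at once. Theorem~\ref{thm:main} bounds the type II error of a focal-unit test by a fixed power of the minimax risk over \emph{all} tests, when those tests are denied a small fraction of the outcomes. It applies to the null of no interference and to any null that confines interference to given neighborhoods of bounded size. The alternatives may involve all $n$ treatments in any way. The theorem also gives a criterion for detectability: up to this small loss of data, spillovers can be detected if and only if a random set of treatments can be predicted from the focal data.

In particular, under Gaussian noise, focal-unit tests attain the exact minimax detection boundary (Theorem~\ref{thm:gauss}). For this, nearly all units should be focal, which differs from the common advice to use half. Section~\ref{sec:strong} treats spillovers of any strength. There the guarantee weakens by a factor of two in effect size, and that factor is sharp.

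\subsection{Related Work}

Focal-unit tests originate with \citet{aronow}. They were extended by \citet{athey}, \citet{basse}, \citet{puelz} and \citet{hoshino}. \citet{athey} discuss the difficulty of choosing focal units for power and give heuristics. \citet{puelz} and \citet{yanagi} derive power formulas for particular statistics in simplified models. \citet{zhong} and \citet{tiwari} propose tests of other types. To our knowledge, no earlier result compares focal-unit tests with all valid tests over general alternatives.

The closest recent work is \citet{gao}. They prove that no test has nontrivial worst-case power against an unrestricted exposure model, and they give a consistent test against linear-in-means spillovers. So the alternative must be restricted. Our results say which restrictions suffice when spillovers are weak, and that a focal-unit test then suffices too.

We borrow several ideas. The null of no interference is the local hidden variable model of Bell's theorem \citep{robins}. Simulating outcomes from a guessed assignment is the detection-loophole construction of that literature \citep{massar}. Our counterexample is a many-party version of the box of \citet{popescu}. Changing one coordinate at a time is the standard way to compare noisy channels \citep{korner}, and working under a tilted law follows \citet{tyagi}. The new step is an inequality that turns \emph{approximate} unpredictability of treatments into closeness to a null law, with no dependence on $n$ (Lemma~\ref{lem:key}).

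\section{Setup and Main Method}

There are $n$ units with potential outcomes $Y_i(z)$, $z\in\{0,1\}^n$. The assignment $Z$ is drawn from a known design $\Pn$, independently of the potential outcomes, and we observe $Y=Y(Z)$. Covariates and networks are treated as fixed. Given sets $N_i\subseteq[n]$, the null hypothesis is
\[
H_0:\quad Y_i(z)\text{ depends on $z$ only through }z_{N_i},\text{ for every }i.
\]
The potential outcomes are otherwise arbitrary. The choice $N_i=\{i\}$ is the null of no interference. Taking $N_i$ to be $i$ and its neighbors gives the null of no higher-order spillovers. Write $U_j=\{i:j\in N_i\}$, and let $d\ge1$ bound all $|N_i|$ and $|U_j|$.

\subsection{ML-assisted Randomization Test}

\begin{procedure}[Focal-unit test]\label{proc}
Fix $\delta\in(0,1)$ and a statistic $t$.
\begin{enumerate}
\item Put each $j\in[n]$ in a set $B$ independently with probability $\delta$. The focal set is $\cI=\{i:N_i\cap B=\emptyset\}$.
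\item Let $Z'$ be drawn from $\Pn$ conditionally on $Z'_{B^c}=Z_{B^c}$.
\item Writing $t(z)=t(z;B,Y_\cI)$, report $\pval=\Pr\{t(Z')\ge t(Z)\mid B,Z,Y_\cI\}$.
\end{enumerate}
\end{procedure}

Under $H_0$, the assignments $Z$ and $Z'$ are i.i.d.\ given $(B,Z_{B^c},Y_\cI)$. Hence $\Pr(\pval\le\alpha)\le\alpha$ for every $t$. The usual Monte Carlo $p$-value from $R$ draws has conditional mean at most $\pval+1/(R+1)$, so our power results carry over to it.

Let $\cG$ be a finite family of alternatives, each a law for the potential outcomes. Its size plays no role in our bounds, and Section~\ref{sec:gauss} treats infinite families. For a prior $\omega$ on $\cG$, we use the statistic
\[
t_\omega(z)=\sum_{a\in\cG}\omega_a\times(\text{density of $Y_\cI$ under $a$ when $Z=z$}).
\]

\begin{remark}
The quantity $-\log t_\omega(z)$ is the total out-of-sample log loss of the Bayes learner that predicts each focal outcome from $z$ and the preceding focal outcomes \citep{dawid}. It is also a sum of cross-validation scores over training sizes \citep{fong}. Thus $t_\omega$ is a predictive statistic in the sense of \citet{guo}, with log loss in place of squared loss.
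\end{remark}

\subsection{The Benchmark}

Suppose each outcome is deleted with probability $\lambda$, independently of everything else, while all treatments remain observed. The minimax risk of this experiment is
\[
\cR_\lambda=\inf_\phi\Big\{\sup_{H_0}\E\phi+\max_{a\in\cG}\E_a(1-\phi)\Big\},
\]
where $\phi$ ranges over all randomized tests. In particular, $\cR_0$ is the minimax risk with complete data.

Let $P_\omega$ be the law of $(B,Z,Y_\cI)$ when $a\sim\omega$, and let $\tilde P_\omega$ be the law of $(B,Z',Y_\cI)$. With $\aff(P,Q)=\int\sqrt{dP\,dQ}$ the Hellinger affinity, define
\[
\cA(\omega)=\aff(P_\omega,\tilde P_\omega),\qquad \cA^*=\sup_\omega\cA(\omega).
\]
So $\cA^*$ is small exactly when, under every prior, the focal data distinguish the true treatments on $B$ from fresh ones.

\section{Power Analysis}

We make one assumption on the design and one on the alternatives.

\begin{assumption}\label{as:design}
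There is a product law $\pi=\prod_j\pi_j$ with $\pi_j(0),\pi_j(1)\ge p>0$ such that $\Pn(z)\le\Lambda\,\pi(z)$ for all $z$.
\end{assumption}

Bernoulli designs have $\Lambda=1$. Rerandomizing a Bernoulli design with acceptance probability $u$ gives $\Lambda=1/u$. Complete randomization has $\Lambda\le\sqrt{2n}$.

\begin{assumption}[$\theta$-weak alternatives]\label{as:weak}
There are laws $\nu_i(\cdot\mid z_{N_i})$ such that, under each $a\in\cG$ and given $Z=z$, the outcomes are independent and $Y_i$ has a density $k_i^a(y\mid z)\ge1-\theta$ with respect to $\nu_i(\cdot\mid z_{N_i})$.
\end{assumption}

This limits the effect on each unit. It does not limit the total signal or the way $k_i^a$ depends on $i$, $a$ and $z$.

\begin{example}[Binary outcomes]\label{ex:binary}
Let $\Pr(Y_i=1\mid Z=z)=m_i(z_{N_i})+g_i^a(z)$ with $c\le m_i\le1-c$. Assumption~\ref{as:weak} holds with $\theta=\max|g|/c$. Filling each deleted outcome with a Bernoulli$(m_i)$ draw preserves $H_0$ and multiplies $g$ by $1-\lambda$. So $\cR_\lambda$ is at most the complete-data risk for the effects $(1-\lambda)g$.
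\end{example}

\begin{example}[Gaussian outcomes]\label{ex:gauss}
Let $Y_i(z)=m_i(z_{N_i})+g_i^a(z)+\varepsilon_i$ with i.i.d.\ $N(0,1)$ noise and $|g|\le\theta$. Take $\nu_i$ with density proportional to $\varphi(|y-m_i|+\theta)$, where $\varphi$ is the standard normal density. This function has integral $2\Phi(-\theta)\ge1-\theta$ and lies below every outcome density. So Assumption~\ref{as:weak} holds.
\end{example}

Our main result follows. See Appendix~\ref{app:power} for the proof.

\begin{theorem}\label{thm:main}
Fix $\delta>0$ with $\lambda:=d(2\delta)^{1/d}<1$. Suppose that Assumptions~\ref{as:design} and~\ref{as:weak} hold with
\begin{equation}\label{eq:theta}
\theta\le\frac{\delta}{240}\Big(\frac pd\Big)^{d+1}.
\end{equation}
Then
\begin{equation}\label{eq:sandwich}
(\cR_0/4)^{3/2}\ \le\ \cA^*\ \le\ \Lambda^{1/9}\,(2\cR_\lambda)^{p\delta^2/120}.
\end{equation}
Moreover, there is a prior $\omega$ for which Procedure~\ref{proc} with statistic $t_\omega$ satisfies $\max_{a\in\cG}\E_a\sqrt{\pval}\le3\cA^*$. In particular, for every $\alpha\in(0,1)$,
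\[
\max_{a\in\cG}\ \Pr\nolimits_a(\pval>\alpha)\ \le\ \frac{3\Lambda^{1/9}}{\sqrt\alpha}\,(2\cR_\lambda)^{p\delta^2/120}.
\]
\end{theorem}

For the null of no interference, $\lambda=2\delta$. So if any test is consistent after a fraction $2\delta$ of the outcomes is deleted, and $\Lambda$ is bounded, then Procedure~\ref{proc} is consistent. Exponentially small risk is passed on as exponentially small error. Under complete randomization, consistency follows once $\cR_\lambda$ is below a fixed negative power of $n$.

The substance of the theorem is the upper bound in \eqref{eq:sandwich}. If the focal test fails under some prior, the data might still be far from the null in a way that only another test can see. We exclude this by constructing a null law close to the data. In it, the outcomes respond to a hidden assignment $s$, and a unit responds, with amplified strength, only if $Z$ agrees with $s$ on $N_i$. We move from the alternative to this null one treatment at a time. Each step is paid for by the predictability of that treatment and by a small chance of deleting a few outcomes.

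\begin{remark}
This null law is a mixture of models with independent outcomes whose densities with respect to $\nu_i$ are at least $1-(d/p)^d\theta$. Theorem~\ref{thm:main} therefore holds even if the competing tests need only be valid in that smaller null model.
\end{remark}

\subsection{The Exact Detection Boundary}\label{sec:gauss}

We now let the competitor see all outcomes, and let the baseline and direct effects be unknown. Consider
\begin{equation}\label{eq:model}
Y_i(z)=m_i(z_{N_i})+g_i(z)+\sigma\varepsilon_i,\qquad \varepsilon_i\ \text{i.i.d. }N(0,1),\qquad (m,g)\in\cG_n,
\end{equation}
where $\cG_n$ may be infinite. For $N_i=\{i\}$ and $m_i=\mu+b(X_i)+z_ih(X_i)$, this is the outcome model of \citet{guo} with Gaussian noise.

\begin{assumption}\label{as:gauss}
As $n\to\infty$, $\sup_{\cG_n}\max_{i,z}|g_i(z)|\to0$. For each $r>0$, the functions $m$ in $\cG_n$ can be covered by a number of sup-norm balls of radius $r$ that is bounded in $n$.
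\end{assumption}

The second condition holds, for instance, when $\mu$ is bounded and $b,h$ lie in a H\"older ball on a compact covariate space. There is no entropy condition on $g$.

\begin{theorem}\label{thm:gauss}
Suppose that Assumptions~\ref{as:design} and~\ref{as:gauss} hold with $d,p,\Lambda$ fixed. For every $\epsilon>0$ there is $\delta=\delta(\epsilon,d,p)>0$ with the following property. If the complete-data minimax risk for \eqref{eq:model} tends to zero at noise level $\sigma=1+\epsilon$, then there are statistics for which Procedure~\ref{proc} has $\pval\to0$ in probability, uniformly over $\cG_n$, at noise level $\sigma=1$.
\end{theorem}

Since $\epsilon$ is arbitrary, focal-unit tests have the same detection boundary as the best valid test. Whenever the class has a sharp threshold, they attain its constant.

\subsection{Choosing the Number of Focal Units}

With a known linear spillover, the information available to Procedure~\ref{proc} is proportional to $\delta(1-\delta)$, which suggests making half of the units focal. This choice can be costly when the spillover must first be learned.

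\begin{example}[Spillover in an unknown market]
Take $N_i=\{i\}$, a fair Bernoulli design, and $M$ markets, each a cycle of $k$ units. In one unknown market $Y_i=\tau(2Z_{i+1}-1)+\varepsilon_i$, and elsewhere $Y_i=\varepsilon_i$. Let $k\tau^2=c\log M$, with $M\to\infty$ and $k/\log M\to\infty$.

Suppose that a test sees a random fraction $q$ of the outcomes. The standardized market scores $\sum_iY_i(2Z_{i+1}-1)$ are sufficient. They are independent standard normals, except that one has mean $\sqrt{(q+o(1))c\log M}$. By the classical threshold for this problem \citep{ingster}, no valid test has nontrivial power if $qc<2$. So every test needs $c\ge2$, and every half-focal test needs $c\ge4$.

Procedure~\ref{proc} is consistent once $(1-\delta)^2c>2$. Select the market with the largest score on links whose two ends are focal. This selection is unchanged by redrawing $Z_B$, and it is correct with probability tending to one. Let $t$ be the score of that market on links with $i\in\cI$ and $i+1\in B$. Its observed value is of order $k\tau$, while its randomization distribution has mean zero and standard deviation $O(\sqrt k)=o(k\tau)$.
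\end{example}

\section{Strong Spillover Effects}\label{sec:strong}

We now drop Assumption~\ref{as:weak}, so that outcomes may be dependent or deterministic. In this section $N_i=\{i\}$ and $\Pn=\pi$. Fix laws $\nu_i(\cdot\mid z_i)$. The \emph{$q$-dilution} of an alternative keeps each outcome independently with probability $q$, and otherwise replaces it, without notice, by a draw from $\nu_i(\cdot\mid Z_i)$. In Example~\ref{ex:binary}, dilution multiplies $g$ by $q$. Let $\cR^{(q)}$ be the complete-data minimax risk for the diluted family.

\begin{theorem}\label{thm:strong}
Let $\cG$ be any finite family and let $0<q<p$. Put $\rho=q(1-p)/\{p(1-q)\}$ and $r=1-\sqrt\rho$. There is a prior $\omega$ for which Procedure~\ref{proc}, with $\delta=1-q$ and statistic $t_\omega$, satisfies
\[
\max_{a\in\cG}\E_a\sqrt{\pval}\le3\,(2\cR^{(q)})^{r/8}.
\]
\end{theorem}

In a balanced experiment, then, a focal-unit test detects whatever any valid test can detect at just under half the effect size. The next result shows that one half is sharp, and that Theorem~\ref{thm:main} fails without weakness.

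\begin{proposition}\label{prop:bell}
Take the fair Bernoulli design and any $q\in(1/2,1]$. There are finite families of fixed potential outcomes such that $\cR^{(q)}\to0$, and $\cR_\lambda\to0$ for every $\lambda<1$. Yet for every $\delta$, $t$ and $\alpha$, the level-$\alpha$ test of Procedure~\ref{proc} has worst-case power at most $\alpha$.
\end{proposition}

Both results are proved in Appendix~\ref{app:strong}.

\section{Conclusion}

For weak spillovers of arbitrary form, conditioning on focal units does not change the detection boundary. The task of building an optimal valid test reduces to that of choosing a good predictive statistic.

Several questions remain. Our statistic uses a least favorable prior, which may be expensive to compute. The exponent in Theorem~\ref{thm:main} is not optimized, and we make no claim of efficiency at a fixed level and fixed power. Finally, our nulls specify which treatments may matter. Nulls that also specify how they matter, for example through the number of treated neighbors, are not covered.

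\appendix

\section{Proofs on the Test Power}\label{app:power}

\subsection{Preliminaries}

Write $D$ for Kullback--Leibler divergence and $\Hel^2(f,g)=\int(\sqrt f-\sqrt g)^2$. We use the chain rule, data processing, and the following standard facts.
\begin{enumerate}
\item[(F1)] Conditioning on more variables can only increase the average divergence of a conditional law from a fixed law.
\item[(F2)] $\E_fu\le D(f\|g)+\log\E_ge^u$ for any function $u$.
\item[(F3)] $-2\log\aff(P,Q)\le D(\Pd\|P)+D(\Pd\|Q)$ for every law $\Pd$, with equality when $d\Pd\propto\sqrt{dP\,dQ}$.
\item[(F4)] $\Hel^2\le\min(2,D)$ and $\mathrm{TV}^2\le1-\aff^2$. In particular, the two errors of any test of $Q$ against $P$ sum to at least $\aff(P,Q)^2/2$.
\end{enumerate}
Note also that $p\le1/2$. Define
\[
L_\omega(z)=\frac{t_\omega(z)}{\E[t_\omega(Z')\mid B,Z_{B^c},Y_\cI]},\qquad\text{so that}\qquad L_\omega(Z)=\frac{dP_\omega}{d\tilde P_\omega}.
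\]
By Markov's inequality, the statistic $t_\omega$ gives $\pval\le1/L_\omega(Z)$. The first lemma is a standard least favorable prior argument.

\begin{lemma}\label{lem:prior}
For any finite $\cG$ there is a prior $\omega$ with $\E_aL_\omega(Z)^{-1/2}\le3\cA^*$ for all $a\in\cG$.
\end{lemma}
\begin{proof}
We have $\cA^*>0$ because $P_\omega\ll\tilde P_\omega$. Put $\tau=\cA^*/(2|\cG|)$ and maximize $\cA(\omega)+\tau\sum_a\log\omega_a$ over the simplex. The maximizer is interior. Both $P_\omega$ and $\tilde P_\omega$ are linear in $\omega$, so differentiation under the integral gives
\[
\partial_a\cA=\tfrac12\E_{P_a}L_\omega^{-1/2}+\tfrac12\E_{\tilde P_a}L_\omega^{1/2},\qquad \sum_a\omega_a\partial_a\cA=\cA(\omega).
\]
The Lagrange condition is therefore $\partial_a\cA+\tau/\omega_a=\cA(\omega)+\tau|\cG|$. Hence $\partial_a\cA\le\frac32\cA^*$.
\end{proof}

The next two lemmas concern a single treatment $z\in\{0,1\}$, with reference law $\pi_j$. Let $\mu_0,\mu_1$ be laws for an auxiliary variable $y$. Call a law $G$ of $(z,y)$ \emph{$\eta$-flat} if its density with respect to $\pi_j(z)\mu_z(dy)$ has the form $\beta(z)k_z(y)$, where $k_z\ge1-\eta$ and $\int k_z\,d\mu_z=1$. For $\eta\le p/2$, define $G^\circ$ to be the law with density
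\[
1+\beta(z)\{k_z(y)-1\}.
\]
Since $\beta\le1/p$, this density is at least $1/2$. Under $G^\circ$ the law of $z$ is $\pi_j$. For a law $f$ of $(z,y)$, write $f_Z$ for its $z$-marginal.

\begin{lemma}\label{lem:one}
Let $G$ and $G'$ be $\eta$-flat with $\eta\le p\delta/240$. For every law $f$,
\[
D(f\|G^\circ)\le(1+\delta)D(f\|G)+2D(f_Z\|\pi_j)+64\,D(f\|G').
\]
\end{lemma}
\begin{proof}
Assume that the right side is finite, and fix $z$ with $f_Z(z)>0$. Let $f_z,k,k'$ be the conditional densities of $y$ under $f,G,G'$. All integrals are with respect to $\mu_z$. Put
\[
\beta=\beta(z),\qquad\gamma=\beta-1,\qquad k_0=1+\beta(k-1),\qquad v=1-1/k_0\in[-1,1].
\]
Since $\beta k=k_0+\gamma$, the likelihood ratio $u=dG/dG^\circ$ equals $\beta-\gamma v$.

We have $\int|k-1|\le2\eta$, and the same holds for $k'$. Also $k=k_0-\gamma(k-1)$ and $\int k_0v=0$, so $|\E_kv|\le2\eta|\gamma|$. Next, $|v|\le2\beta|k-1|$ gives $\int|v|\le4\eta/p$. Thus $\E_kv^2$ and $\E_{k'}v^2$ are both at most $2\eta+4\eta/p\le\zeta:=5\eta/p$.

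The triangle inequality in $L^2$ gives $\E_{f_z}v^2\le2\zeta+2\Hel^2(f_z,k')$. By Cauchy--Schwarz and (F4),
\begin{align*}
\xi:=(\E_{f_z}v-\E_kv)^2&\le\Hel^2(f_z,k)\,\big(2\E_{f_z}v^2+2\E_kv^2\big)\\
&\le\Hel^2(f_z,k)\,\big(6\zeta+4\Hel^2(f_z,k')\big)\le6\zeta D(f_z\|k)+8D(f_z\|k').
\end{align*}
Using $|\gamma|\sqrt\xi\le\gamma^2/8+2\xi$ and $\eta\le1/16$, we obtain
\[
\E_{f_z}u\le\beta+2\eta\gamma^2+|\gamma|\sqrt\xi\le\beta+\frac{\gamma^2}{4}+2\xi=\Big(\frac{1+\beta}{2}\Big)^2+2\xi.
\]
The square is at least $1/4$, and $48\zeta\le\delta$. So by Jensen's inequality,
\[
\E_{f_z}\log u\le2\log\frac{1+\beta}{2}+8\xi\le2\log\frac{1+\beta}{2}+\delta D(f_z\|k)+64D(f_z\|k').
\]
Now average over $z\sim f_Z$. The left side becomes $D(f\|G^\circ)-D(f\|G)$. The first term on the right is at most $2D(f_Z\|\pi_j)$ by (F2), because $\E_{\pi_j}\beta=1$. The conditional divergences are at most the joint ones.
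\end{proof}

\begin{lemma}\label{lem:table}
Let $f$ be a law of $(z,b)\in\{0,1\}^2$. Put $R=\E_{z\sim f_Z}D(f_{b\mid z}\|\mathrm{Bern}(\delta))$ and $\Gamma=f(b=1)\,D(f_{z\mid b=1}\|\pi_j)$. Then $D(f_Z\|\pi_j)\le4(R+\Gamma)/(p\delta)$.
\end{lemma}
\begin{proof}
By (F4), the vector $(\sqrt{f(z,1)})_z$ is within Euclidean distance $\sqrt R$ of $\sqrt{\delta f_Z}$, and within $\sqrt\Gamma$ of a multiple of $\sqrt{\pi_j}$. The squared distance from $\sqrt{\delta f_Z}$ to the span of $\sqrt{\pi_j}$ is $\delta\{1-\aff(f_Z,\pi_j)^2\}$. So this quantity is at most $2(R+\Gamma)$. Finally, $D\le\chi^2\le2\,\mathrm{TV}^2/p\le2(1-\aff^2)/p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix a prior $\omega$ and put $\kappa=d/p$. We first construct laws that interpolate between the alternative and a null.

\paragraph{The interpolating laws.}
Draw $a\sim\omega$ and $s\sim\Pn$, and put $r_i(y)=k_i^a(y\mid s)-1$. Given $(a,s)$, draw independent sets $O_j\subseteq U_j$ with
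\begin{equation}\label{eq:O}
\Pr(S\subseteq O_j)=\kappa^{-|S|}/\pi_j(s_j)\qquad\text{for all nonempty }S\subseteq U_j.
\end{equation}
Such sets exist. Give each nonempty subset of $U_j$ a mass equal to $1/\pi_j(s_j)$ times its probability under independent sampling at rate $1/\kappa$. These masses total at most $d/(\kappa p)=1$, and the remainder goes to $\emptyset$.

For $J\subseteq[n]$, define a law $Q_J$ as follows. Set $Z_j=s_j$ for $j\notin J$, and draw $Z_j\sim\pi_j$ independently for $j\in J$. Then draw the outcomes independently, giving $Y_i$ the density
\[
1+w_ir_i,\qquad w_i=\prod_{j\in N_i\cap J}\kappa\,\one\{i\in O_j,\ Z_j=s_j\},
\]
with respect to $\nu_i(\cdot\mid Z_{N_i})$. If $w_i\neq0$ then $Z_{N_i}=s_{N_i}$, so this function integrates to one. It is at least $1-\kappa^d\theta>0$. Draw $B$ independently as in Procedure~\ref{proc}, and write $b_j=\one\{j\in B\}$.

The law $Q_\emptyset$ is the alternative with prior $\omega$. Under $Q_{[n]}$ we have $Z\sim\pi$, and given $(a,s,(O_j)_j)$ the law of $Y_i$ depends on $Z$ only through $Z_{N_i}$. So $Q_{[n]}$ satisfies $H_0$. Let $Q$ be the null law with the same outcome mechanism and with $Z\sim\Pn$.

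\paragraph{Views and blocks.}
For $H\subseteq[n]$, define the view that hides $H$:
\[
V(H)=\Big((b_j,Z_j)_{j\notin H},\ (Y_i)_{i:\,N_i\cap(B\cup H)=\emptyset}\Big).
\]
Thus $V(\emptyset)=(B,Z,Y_\cI)$, and $V(H')$ is a function of $V(H)$ when $H\subseteq H'$.

For $j\notin H$, the view $V(H)$ consists of the \emph{context} $C=V(H\cup\{j\})$ and a \emph{block} $(Z_j,\tilde Y)$. Here $\tilde Y$ records $b_j$. If $b_j=0$, it also records the outcomes of the units $i\in U_j$ such that $N_i\setminus\{j\}$ avoids $B\cup H$. This set of units is determined by $C$. Given $C$, let $\mu_z$ be the law of $\tilde Y$ when $Z_j=z$, $b_j\sim\mathrm{Bern}(\delta)$, and these outcomes are independent draws from the $\nu_i$. Flatness below refers to this $\mu_z$.

\begin{lemma}\label{lem:step}
Let $j\notin J\cup H$ and $\eta=p\delta/240$. The context $C$ has the same law under $Q_J$ and $Q_{J\cup\{j\}}$. Given $C$, the block has an $\eta$-flat law $G$ under $Q_J$, and it has the law $G^\circ$ under $Q_{J\cup\{j\}}$.
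\end{lemma}
\begin{proof}
Given $Z_j$, $C$ and $b_j=0$, the outcomes in the block follow a mixture of product laws with at most $d$ factors. Each factor has density at least $1-\kappa^d\theta$. By \eqref{eq:theta}, $d\kappa^d\theta\le\eta$. Also $b_j$ is an independent $\mathrm{Bern}(\delta)$ variable. This proves flatness.

Write $N(S)=\bigcup_{i\in S}N_i$. Expand $\prod_i(1+w_ir_i)$ and apply \eqref{eq:O}. Given the indicators $b_l$ in the view, the density of $V(H)$ under $Q_J$, with respect to the product of the $\pi_l$ and the $\nu_i$, is
\[
\E_{a,s}\sum_S\ \prod_{i\in S}r_i(y_i)\prod_{l\in(J^c\cup N(S))\setminus H}\frac{\one\{z_l=s_l\}}{\pi_l(s_l)},
\]
where $S$ ranges over subsets of the units whose outcomes are in the view.

The terms with $j\in N(S)$ are the same for $J$ and $J\cup\{j\}$. They integrate to zero over the outcomes in the block. The remaining terms involve neither those outcomes nor $b_j$. Under $Q_J$ they therefore sum to $c\,\beta(z_j)$, where $c$ is the density of $C$ and $\beta$ is the conditional density of $Z_j$. Passing to $J\cup\{j\}$ replaces their factor $\one\{z_j=s_j\}/\pi_j(s_j)$ by its $\pi_j$-mean, which is $1$. Their sum then becomes $c$. So the law of $C$ is unchanged, and the conditional density changes from $\beta k$ to $\beta k-\beta+1$.
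\end{proof}

Let $P_\omega^\lambda$ and $Q^\lambda$ be the laws of the data in the benchmark experiment, under $a\sim\omega$ and under $Q$. The following is the key inequality.

\begin{lemma}\label{lem:key}
Under the assumptions of Theorem~\ref{thm:main}, for every $\omega$,
\[
\cA(\omega)\le\Lambda^{1/9}\big\{\aff(P_\omega^\lambda,Q^\lambda)^2\big\}^{p\delta^2/120}.
\]
\end{lemma}
\begin{proof}
Let $\Pd$ be the law of $V(\emptyset)$ with $d\Pd\propto\sqrt{dP_\omega\,d\tilde P_\omega}$. Put $\ell_1=D(\Pd\|P_\omega)$ and $\ell_2=D(\Pd\|\tilde P_\omega)$. By (F3),
\[
\ell:=\ell_1+\ell_2=-2\log\cA(\omega)<\infty.
\]
Let $H$ contain each index independently with probability $\delta$, independently of everything else. Put $H_j=H\cap[j]$ and $C_j=V(H_{j-1}\cup\{j\})$. Given $C_j$, let $f_j$ and $G'_j$ be the laws of the block under $\Pd$ and under $Q_\emptyset$. With $\E$ averaging over $H_{j-1}$ and over $C_j$ under $\Pd$, define
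\begin{gather*}
S_j=\E D(f_{j,Z}\|\pi_j),\qquad R_j=\E D(f_j\|G'_j),\\
\Gamma_j=\E\big[f_j(b_j=1)\,D(f_{j,\,Z\mid b_j=1}\|\pi_j)\big].
\end{gather*}
We will repeatedly use that the event $\{j\in H\}$ has probability $\delta$ and is independent of $H_{j-1}$.

\medskip\noindent\underline{Step 1. Bound the predictability of treatments.}
For fixed $H$, the views $V(H_0),\dots,V(H_n)$ are nested, and they differ by the blocks with $j\in H$. Apply the chain rule to $\ell_1$ along these views and average over $H$. This gives
\begin{equation}\label{eq:R}
\delta\sum_jR_j\le\ell_1.
\end{equation}
Let $K$ be the average divergence from $\pi_B$ of the $\Pd$-law of $Z_B$ given $(B,Z_{B^c},Y_\cI)$. Under $\tilde P_\omega$ this conditional law is $\Pn(\cdot\mid Z_{B^c})$. Hence
\[
K\le\ell_2+\E_{\Pd}\log\frac{\Pn(Z)}{\pi(Z)}+\E_{\Pd}\log\frac{\pi(Z_{B^c})}{\Pn(Z_{B^c})}\le\ell_2+\log\Lambda+\ell_1,
\]
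where the last term is bounded by (F2) with $g=P_\omega$.

For fixed $H$, expand $K$ by the chain rule. Reveal $Z_{B\setminus H}$ first, and then the $Z_j$ with $j\in B\cap H$ in decreasing order of $j$. When $Z_j$ is revealed, the variables already known determine $(b_j,C_j)$. By (F1) and averaging over $H$, we get $\delta\sum_j\Gamma_j\le K$.

Under $G'_j$, the variable $b_j$ is $\mathrm{Bern}(\delta)$ and independent of $Z_j$. So Lemma~\ref{lem:table} gives $S_j\le4(R_j+\Gamma_j)/(p\delta)$. Therefore
\begin{equation}\label{eq:S}
\sum_jS_j\le\frac{4}{p\delta^2}\,(2\ell+\log\Lambda).
\end{equation}

\medskip\noindent\underline{Step 2. Move from the alternative to the null.}
Let $\Delta_j$ be the divergence of $\Pd$ from $Q_{[j]}$ on the view $V(H_j)$, averaged over $H$. Then $\Delta_0=\ell_1$. Let $G_j$ be the law of the block given $C_j$ under $Q_{[j-1]}$. By Lemma~\ref{lem:step}, the laws $Q_{[j-1]}$ and $Q_{[j]}$ agree on $C_j$. The view $V(H_j)$ contains the block with probability $1-\delta$. So by the chain rule,
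\[
\Delta_j-\Delta_{j-1}=(1-\delta)\,\E D(f_j\|G_j^\circ)-\E D(f_j\|G_j).
\]
Both $G_j$ and $G'_j$ are flat by Lemma~\ref{lem:step}. Since $(1-\delta)(1+\delta)\le1$, Lemma~\ref{lem:one} bounds the right side by $2S_j+64R_j$. In particular, all $\Delta_j$ are finite by induction. Summing and using \eqref{eq:R},
\[
\Delta_n\le\ell_1+2\sum_jS_j+64\,\ell_1/\delta.
\]

\medskip\noindent\underline{Step 3. Restore the hidden treatments.}
Consider the record $T=(H,V(H),Z_H)$. Under $Q_{[n]}$ and given $H$, the vector $Z_H$ has law $\pi_H$ and is independent of $V(H)$. Reveal its coordinates in decreasing order. The variables known before $Z_j$ are a function of $C_j$. So by (F1), the divergence of $\Pd$ from $Q_{[n]}$ on $T$ is at most $\Delta_n+\delta\sum_jS_j$.

Replacing $Q_{[n]}$ by $Q$ adds $\E_{\Pd}\log\{\pi(Z)/\Pn(Z)\}$, which is at most $\ell_1$ by (F2). The divergence of $\Pd$ from the alternative on $T$ is also at most $\ell_1$. Let $A_T$ be the affinity between the laws of $T$ under the alternative and under $Q$. By (F3) and \eqref{eq:S},
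\[
-2\log A_T\le\Big(3+\frac{64}{\delta}\Big)\ell_1+3\sum_jS_j\le\frac{58\,\ell+12\log\Lambda}{p\delta^2}.
\]
Rearranging gives $\cA(\omega)\le\Lambda^{12/116}(A_T^2)^{p\delta^2/116}\le\Lambda^{1/9}(A_T^2)^{p\delta^2/120}$.

\medskip\noindent\underline{Step 4. Pass to independent deletions.}
The record $T$ contains $Z$, the set $F=B\cup H$, and all $Y_i$ with $N_i\cap F=\emptyset$. Under both laws, $F$ is independent of $(Z,Y)$ and contains each index independently with probability $\delta'=2\delta-\delta^2$.

Realize $F$ through independent coins $\chi_{ij}$, $i\in U_j$, with success probability $(\delta')^{1/|U_j|}\le(2\delta)^{1/d}$. Put $j\in F$ when all its coins succeed. (Indices with $U_j=\emptyset$ play no role.) Mark unit $i$ if some $\chi_{ij}$, $j\in N_i$, succeeds. The marks are independent, each has probability at most $\lambda$, and every unit with $N_i\cap F\ne\emptyset$ is marked. Add independent marks to raise each probability to exactly $\lambda$, and delete the marked outcomes.

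Drawing the marks conditionally on $F$ defines one Markov kernel that turns $T$ into the benchmark data under both laws. Affinity cannot decrease under a Markov kernel. So $A_T\le\aff(P_\omega^\lambda,Q^\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $Q$ satisfies $H_0$, (F4) gives $\aff(P_\omega^\lambda,Q^\lambda)^2\le2\cR_\lambda$. Lemma~\ref{lem:key} then yields the upper bound in \eqref{eq:sandwich}. Lemma~\ref{lem:prior} gives a prior with $\E_a\sqrt{\pval}\le3\cA^*$ for all $a$. By Markov's inequality, the type II error at level $\alpha$ is at most $3\cA^*/\sqrt\alpha$. Taking $\alpha=(\cA^*)^{2/3}$ gives $\cR_0\le4(\cA^*)^{2/3}$, which is the lower bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}

We show that adding Gaussian noise destroys at least as much information as deleting a few outcomes. We use Theorem~1.1 of \citet{klartag}. It states that if a law $g$ has Poincar\'e constant at most $C_*$, and $\mathsf N$ denotes convolution with $N(0,\tau)$, then for every law $f$,
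\begin{equation}\label{eq:KO}
\chi^2(\mathsf Nf\|\mathsf Ng)\le(1+\tau/C_*)^{-1}\,\chi^2(f\|g).
\end{equation}
Put $\tau=(1+\epsilon)^2-1$ and $W=(d/p)^d$.

\medskip\noindent\underline{Step 1. A one-dimensional contraction.}
Let $\theta\le1/(4W)$. Let $\nu$ be the density proportional to $\varphi(|y|+\theta)$, and let $\varphi_u=\varphi(\cdot-u)$. Let $\mathcal C$ be the convex hull of the densities $\nu+w(\varphi_u-\nu)$ with $|u|\le\theta$ and $0\le w\le W$.

For $w\le1$, such a density is a mixture of $\nu$ and $\varphi_u$. For $w>1$, it lies between $\varphi_u/2$ and $W\varphi_u$, because $\varphi_u\ge(1-\theta)\nu$. Hence each $g\in\mathcal C$ satisfies $\tilde g/2\le g\le W\tilde g$ for some mixture $\tilde g$ of $\nu$ and the $\varphi_u$.

The function $\log(\tilde g/\varphi)$ is $1$-Lipschitz. So $\tilde g$ is bounded below on $[-2,2]$ by an absolute constant, and $\log\tilde g$ falls at rate at least $1$ as $|y|$ increases beyond $2$. It follows that the smaller of the two tail probabilities of $g$ at $y$ is at most $CWg(y)$, for an absolute constant $C$. By Cheeger's inequality, $g$ has Poincar\'e constant at most $C_*=4C^2W^2$.

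Choose $\delta$ so that $\lambda\le\tau/(\tau+C_*)$, and let $\theta$ be the right side of \eqref{eq:theta}. For $f,f'\in\mathcal C$, put $g_x=xf+(1-x)f'\in\mathcal C$. With $c_0^{-1}=\int_0^1\{x(1-x)\}^{-1/2}dx$, we have
\[
\sqrt{ff'}=c_0\int_0^1\frac{ff'}{g_x}\,\frac{dx}{\sqrt{x(1-x)}},\qquad 1-\int\frac{ff'}{g_x}=\frac{x}{1-x}\,\chi^2(f\|g_x).
\]
Thus $1-\aff(f,f')$ is an integral of $\chi^2(f\|g_x)$ against a fixed positive weight. Applying \eqref{eq:KO} under this integral gives
\begin{equation}\label{eq:contract}
\aff(\mathsf Nf,\mathsf Nf')\ge\lambda+(1-\lambda)\,\aff(f,f').
\end{equation}
The right side is the affinity after deleting the observation with probability $\lambda$.

\medskip\noindent\underline{Step 2. Finite families.}
Let $\cR'$ be the complete-data minimax risk of $\cG_n$ at noise level $1+\epsilon$. Consider a finite subfamily at noise level $1$ whose means all lie within $\theta$ of one function $m_i^0(z_{N_i})$. By Example~\ref{ex:gauss}, Lemma~\ref{lem:key} applies.

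Under both the alternative and $Q$, the outcomes are independent given $Z$ and the latent variables, and each $Y_i-m_i^0$ has a density in $\mathcal C$. Hence its conditional density given $Z$ and any unit-by-unit processing of the other outcomes also lies in $\mathcal C$. Replace deletion by $\mathsf N$ for one unit at a time. By \eqref{eq:contract}, no replacement decreases the affinity.

At the end we have the alternative at noise level $1+\epsilon$ and a law satisfying $H_0$. So $\aff(P_\omega^\lambda,Q^\lambda)^2\le2\cR'$. By Lemmas~\ref{lem:key} and~\ref{lem:prior}, some prior $\omega$ has
\[
\E_aL_\omega(Z)^{-1/2}\le e_n:=3\Lambda^{1/9}(2\cR')^{p\delta^2/120}\qquad\text{throughout the subfamily.}
\]

\medskip\noindent\underline{Step 3. The full class.}
For large $n$, Assumption~\ref{as:gauss} splits $\cG_n$ into a bounded number $M$ of pieces, each with means within $\theta$ of some $m^0$. Each piece is a bounded set of mean functions in a finite-dimensional space. It therefore has a finite $1/n$-net in total variation.

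Let $\omega_1,\dots,\omega_M$ be the priors from Step 2 for these nets, and take $t=\sum_lL_{\omega_l}$. The conditional mean of $t(Z')$ is $M$, so $\pval\le M/L_{\omega_l}(Z)$ for each $l$. Since $\pval\le1$, we conclude that $\sup_{\cG_n}\E\sqrt{\pval}\le\sqrt M\,e_n+1/n$, which tends to zero. \qed

\section{Proofs on Strong Spillover Effects}\label{app:strong}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
We use reverse hypercontractivity. On a finite product probability space, let $\mathsf T_\rho$ resample each coordinate independently with probability $1-\rho$. If $0<r<1$ and $\rho\le(1-r)^2$, then
\begin{equation}\label{eq:MOS}
\E[u\,\mathsf T_\rho v]\ge\|u\|_r\|v\|_r\qquad\text{for all }u,v\ge0.
\end{equation}
This is Corollary~1.11 of \citet{mossel} combined with the reverse H\"older inequality.

Fix $\omega$. Draw $a\sim\omega$, potential outcomes $Y(\cdot)$ from $a$, and a hidden assignment $s\sim\pi$. Call unit $i$ \emph{kept} if $Z_i=s_i$ and an independent coin with success probability $q/\pi_i(s_i)$ succeeds. A kept unit has outcome $Y_i(s)$, and any other unit draws its outcome from $\nu_i(\cdot\mid Z_i)$. This law satisfies $H_0$.

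Let $\cI$ be the set of kept units and $B$ its complement. Units are kept independently with probability $q$, independently of $(s,Y(\cdot))$. So $C=(B,Z_\cI,Y_\cI)$ has the same law as under $P_\omega$. Given $C$, the vector $s_B$ has density $L=L_\omega$ with respect to $\pi_B$. The vector $Z_B$ is obtained from $s_B$ by the product $\mathsf K$ of the reversible kernels
\[
\mathsf K_j(s,z)=\frac{\pi_j(z)-q\,\one\{z=s\}}{1-q}\ge(1-\rho)\,\pi_j(z).
\]
Hence $Z_B$ has conditional density $\mathsf KL$, whereas under $P_\omega$ it has density $L$. The lower bound on $\mathsf K_j$ also shows that $\mathsf K=\mathsf T_\rho\mathsf S$ for a Markov kernel $\mathsf S$ that preserves $\pi_B$.

Put $u=\sqrt L$, so that $\|u\|_2=1$ and $\E_C\|u\|_1=\cA(\omega)$. Jensen's inequality gives $\sqrt{\mathsf KL}\ge\mathsf Ku$ and $\|\mathsf Su\|_r\ge\|u\|_r$. H\"older's inequality gives $\|u\|_r\ge\|u\|_1^{(2-r)/r}\ge\|u\|_1^{2/r}$. By \eqref{eq:MOS}, the affinity between the two laws of $(B,Z,Y_\cI)$ is at least
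\[
\E_C\,\E_{\pi_B}[u\,\mathsf T_\rho\mathsf Su]\ge\E_C\|u\|_r^2\ge\E_C\|u\|_1^{4/r}\ge\cA(\omega)^{4/r}.
\]
Now fill in the outcomes on $B$ from the $\nu_i$ and forget $B$. This turns the two laws into the diluted alternative and the null law above. By (F4), $\cA(\omega)^{8/r}\le2\cR^{(q)}$. Lemma~\ref{lem:prior} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bell}]
Choose $k$ with $q^k>(k+1)2^{-k}$, and divide the units into groups of size $k$. Outcomes take values in the vector space over $\mathbb F_2$ with basis $\{e_x:x\in\{0,1\}^k\}$, which may be coded by integers. In a group with assignment $x$, let
\[
Y_i=c_i\quad(i<k),\qquad Y_k=e_x+\sum_{i<k}c_i.
\]
The family consists of all choices of the constants $c_i$ in all groups.

Say that a group \emph{wins} if $\sum_iY_i=e_x$. Under $H_0$ with fixed potential outcomes, $\sum_iY_i$ is an affine function of $x\in\mathbb F_2^k$. Its image lies in an affine subspace of dimension at most $k$, which contains at most $k+1$ of the vectors $e_x$. So groups win independently, each with probability at most $(k+1)2^{-k}$. Under a $q$-diluted alternative they win independently, each with probability at least $q^k$. Counting wins gives $\cR^{(q)}\to0$. Without dilution every group wins, so counting wins among the fully observed groups gives $\cR_\lambda\to0$.

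Now draw the constants independently and uniformly. Any proper subset of the outcomes of a group is then uniform, whatever the assignment. If all units of a group are focal, its assignment is part of $Z_{B^c}$. Thus $Y_\cI$ is independent of $Z_B$ given $(B,Z_{B^c})$, and so $\Pr(\pval\le\alpha)\le\alpha$ on average over the family. Some member of the family therefore has power at most $\alpha$.
\end{proof}

\end{document}
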